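# The sharp rank in the inverse sumset theorem for Shannon entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse sumset theory and entropy power inequalities both describe growth under addition. Tao's inverse theorem says that a random variable in an abelian group whose entropy grows by a bounded amount under self-convolution is close to a coset progression of bounded rank, but it does not identify the rank. This paper determines it. Let $S$ be a sum of $n\ge2$ independent, finitely supported random variables in any abelian group. We show that if deleting one summand lowers the entropy on average by at most $\frac{d-\varepsilon}{2}\log\frac{n}{n-1}$, then $S$ is within $C_d\log(1/\varepsilon)$ nats of a coset progression of rank at most $d-1$. The threshold is sharp for every $d$ and $n$. The case $d=1$ is an entropy version of Kneser's theorem. As consequences we obtain approximate entropy monotonicity in prime cyclic groups, and in $\mathbb Z^d$ with the full dimensional constant and no log-concavity assumption. The proof involves perturbation and round-off, which are also used to compare discrete and Gaussian statistical experiments.

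*AMS subject classifications.* Primary 94A17; secondary 11P70, 60B15, 60E15.

*Key words and phrases.* Coset progression, entropy power inequality, Freiman's theorem, Kneser's theorem, monotonicity of entropy, perturbation, round-off.

## 1. Introduction

Additive combinatorics and information theory study growth under addition from opposite ends. The first starts from a finite set $A$ in an abelian group whose sumset is small, and asks for its structure. By the theorem of Kneser (1953), a set with $|A+A|\le(2-\varepsilon)|A|$ lies in boundedly many cosets of a finite subgroup of comparable size. For larger ratios, subgroups are replaced by coset progressions [Green and Ruzsa (2007)]. In torsion-free groups the rank is known exactly: if $|A+A|\le(2^d-\varepsilon)|A|$, then $A$ is covered by boundedly many translates of a progression of rank at most $d-1$ and size at most $|A|$ [Bilu (1999) and Green and Tao (2006)].

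Tao (2010) carried this theory over to Shannon entropy. He proved that if $X'$ is an independent copy of $X$ and $H(X+X')-H(X)\le K$, then $X$ is close to a coset progression whose rank is bounded in terms of $K$. Green, Manners and Tao (2025) showed that a subgroup suffices when $K$ is below a small absolute constant.

Information theory starts instead from sharp lower bounds. For independent and identically distributed (i.i.d.) random vectors in $\mathbb R^d$, passing from $n-1$ summands to $n$ raises the differential entropy by at least $\frac d2\log\frac n{n-1}$. This is the Shannon–Stam inequality for $n=2$ and the monotonicity theorem of Artstein, Ball, Barthe and Naor (2004) in general.

Discrete versions hold up to a small error in several settings. In torsion-free groups, Tao (2010) obtained the constant $\frac12\log2$ and conjectured $\frac12\log\frac n{n-1}$. His conjecture was proved by Gavalakis (2024) for log-concave laws and by Liu (2026) in general. In prime cyclic groups, Gavalakis, Goh and Kontoyiannis (2026) treated two i.i.d. summands. H. Wang (2026) allowed two different laws in both settings. Fradelizi, Gavalakis and Rapaport (2024) obtained the factor $d$ in $\mathbb Z^d$ under shape conditions that include almost isotropic log-concavity. Related questions are studied for compact groups by Gavalakis, Kontoyiannis, Sriramu and Wagner (2026), and for stability in $\mathbb Z^d$ in arXiv:2612.09028.

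These results leave open how the rank in Tao's inverse theorem depends on the entropy growth. To our knowledge, even the threshold for rank zero was unknown in a general abelian group. We settle the question by showing that the Euclidean inequality in dimension $d$ can fail by a fixed margin only near a coset progression of rank less than $d$. This holds in every abelian group, for any number of summands and without assuming equal laws. In particular, each unit of rank costs $\frac12\log2$ of entropy growth under self-convolution.

The method has a parallel in the comparison of statistical experiments. To show that quantum state tomography is asymptotically equivalent to Gaussian trace regression, Y. Wang (2013), building on Carter (2002), adds an independent continuous perturbation to discrete counts. The perturbed counts can be compared with normal variables, and nothing is lost because round-off undoes the perturbation. We perturb a group-valued variable by Gaussian noise, along the generators of a progression. We then let the perturbation grow and record how much entropy is needed to undo it. The rate at which this entropy increases is a dimension attached to each scale. Tao's theorem introduces an error of bounded entropy, which is too large for a sharp constant. Over a long range of scales, however, such an error can distort the dimension on only a few of them.

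Several other ingredients are borrowed. Passing from the inverse theorem to a continuous inequality is the strategy of Tao (2010). Removing torsion by means of proper progressions follows Gavalakis, Goh and Kontoyiannis (2026). Entropy at varying scales is central in Hochman (2014) and Breuillard and Varjú (2020). The sources of the analytic tools are given in Section 7.1.

Section 2 introduces the sums, progressions and perturbations. Section 3 states the sharp rank theorem, and Section 4 refines it to individual entropy increments. Sections 5 and 6 treat groups with torsion and lattices. The proofs are in Section 7, apart from those of four lemmas, which are in the Appendix.

## 2. Sums, progressions and perturbations

### 2.1. Sums of independent random variables

Throughout, $G$ is an abelian group and logarithms are natural. The random variables $X_i,X,Y,U,W$ take values in $G$ and have finite support. For independent $X_1,\dots,X_n$ with $n\ge2$, put

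$$
S=\sum_{i=1}^nX_i,\qquad S^{(i)}=S-X_i,\qquad \delta_i=H(S)-H(S^{(i)})\ge0,\qquad \bar\delta=\frac1n\sum_{i=1}^n\delta_i .
$$

For i.i.d. summands with partial sums $S_k$, we have $\bar\delta=H(S_n)-H(S_{n-1})$. For $n=2$, $\bar\delta$ is the entropic Ruzsa distance between $X_1$ and $-X_2$.

For densities on $\mathbb R^d$, the corresponding increments of differential entropy satisfy

$$
\sum_{i=1}^ne^{-2\delta_i/d}\le n-1,\qquad\text{and hence}\qquad \bar\delta\ge\frac d2\log\frac n{n-1}. \tag{1}
$$

See Artstein, Ball, Barthe and Naor (2004) and Madiman and Barron (2007). We use (1) only as a benchmark.

### 2.2. Coset progressions

A coset progression of rank $r$ is a set

$$
Q=F+\Big\{\sum_{j=1}^rm_jg_j:\ m_j\in\mathbb Z,\ |m_j|\le N_j\Big\}, \tag{2}
$$

where $F$ is a finite subgroup, $g_j\in G$, and the $N_j$ are positive integers. It is $T$-proper if the sums $u+\sum_jm_jg_j$ with $u\in F$ and $|m_j|\le TN_j$ are all distinct. It is proper if it is $1$-proper. The coset progressions of rank zero are the finite subgroups.

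Define $\Delta_r(Y)$ as the infimum of all $L$ for which there are a proper coset progression $Q$ of rank at most $r$ and a representation

$$
Y=U+W,\qquad U\in Q,\qquad H(W)\le L,\qquad \log|Q|\le H(Y)+L. \tag{3}
$$

The variables $U$ and $W$ may be dependent, and the probability space may be enlarged. This is the entropy form of the statement that a set $A$ is covered by $e^L$ translates of a progression of size at most $e^L|A|$.

### 2.3. Perturbation and round-off

Fix $g_1,\dots,g_d\in G$ and positive integers $N_1,\dots,N_d$. Let $\mathcal L=\prod_{j\le d}N_j^{-1}\mathbb Z$, and define the homomorphism

$$
\phi:\mathcal L\to G,\qquad \phi(m_1/N_1,\dots,m_d/N_d)=\sum_{j=1}^dm_jg_j .
$$

For $y\in G$ and $z\in\mathbb R^d$, write $y\oplus z$ for the class of $(y,z)$ in the abelian group

$$
(G\times\mathbb R^d)\big/\{(-\phi(m),m):m\in\mathcal L\}.
$$

Let $[z]$ be the round-off of $z$ to the nearest point of $\mathcal L$, with ties broken upward in each coordinate. Observing $y\oplus z$ is the same as observing the pair $(y+\phi([z]),\,z-[z])$. Thus a perturbation that stays in the central cell of $\mathcal L$ is undone by round-off, as in Y. Wang (2013). A larger one can be undone once $[z]$ is supplied.

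Let $B_t$ be a standard Brownian motion in $\mathbb R^d$, independent of the group-valued variables. For $t=e^x$, put $M=[B_t]$, $R=B_t-M$ and $\xi=B_t/\sqrt t$, and define

$$
\mathcal E_Y(x)=H(M\mid Y\oplus B_t),\qquad \Sigma_Y(x)=E\operatorname{Cov}(\xi\mid Y\oplus B_t),
$$

$$
f_Y(x)=\operatorname{tr}\Sigma_Y(x),\qquad q_Y(x)=\operatorname{tr}\{\Sigma_Y(x)-\Sigma_Y(x)^2\}.
$$

The eigenvalues of $\Sigma_Y$ lie in $[0,1]$. Hence $0\le f_Y\le d$ and $q_Y\ge0$, and

$$
q_Y\ge\tfrac12f_Y\ \text{ if } f_Y\le\tfrac12,\qquad q_Y\ge\tfrac12(d-f_Y)\ \text{ if } d-f_Y\le\tfrac12. \tag{4}
$$

We regard $f_Y(x)$ as the number of directions in which $Y$ hides a perturbation of variance $e^x$.

## 3. The sharp rank

The main result says that the second inequality in (1) has only one kind of obstruction.

**Theorem 1.** *For every integer $d\ge1$ there is a constant $C$, depending only on $d$, with the following properties. Let $G$ be any abelian group, let $X_1,\dots,X_n$ be independent with $n\ge2$, and let $Y$ be any of $S,S^{(1)},\dots,S^{(n)}$.*

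*(a) If $0<\varepsilon\le1/2$ and*

$$
\bar\delta\le\frac{d-\varepsilon}{2}\log\frac n{n-1}, \tag{5}
$$

*then $\Delta_{d-1}(Y)\le C\log(1/\varepsilon)$.*

*(b) Without assumption (5),*

$$
\bar\delta\ge\frac d2\Big(1-2e^{-\Delta_{d-1}(Y)/C}\Big)\log\frac n{n-1}. \tag{6}
$$

**Remark 1.** The threshold in (5) is sharp for every $d$ and $n$. Let the $X_i$ be i.i.d. in $\mathbb Z^d$, with independent $\operatorname{Bin}(m,1/2)$ coordinates. The entropy of this binomial law is $\frac12\log(\pi em/2)+o(1)$, so $\bar\delta\to\frac d2\log\frac n{n-1}$ as $m\to\infty$. Every nonzero linear form of $Y$ has entropy at least that of $\operatorname{Bin}(m,1/2)$. By (8) below, $\Delta_{d-1}(Y)\to\infty$. Hence no bound on $\Delta_{d-1}(Y)$ is possible if $d-\varepsilon$ is replaced by $d+\varepsilon$.

**Remark 2.** Take two i.i.d. summands, and let $K>0$ not be an integer multiple of $\frac12\log2$. Consider all $X$, in all abelian groups, with $H(X+X')-H(X)\le K$. By Theorem 1 and Remark 1, the least $r$ for which $\Delta_r(X)$ is bounded over this class is

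$$
r=\Big\lfloor\frac{2K}{\log2}\Big\rfloor .
$$

The thresholds for the doubling constant $e^K$ are therefore $2^{d/2}$, whereas for sets they are $2^d$. We do not decide the behaviour exactly at a threshold, and we do not claim that the order $\log(1/\varepsilon)$ is optimal. The constant $C$ involves the constants of Tao's theorem, and we have not computed it.

## 4. Individual entropy increments

Theorem 1 uses only the average of $\delta_1,\dots,\delta_n$. When the summands have very different laws, the first inequality in (1) is stronger than the second. The next theorem describes its failure. For $d\ge1$, $K>0$ and $0<\varepsilon\le1/2$, consider the following conditions.

(C1) The increments satisfy $\sum_{i=1}^n\delta_i\le K$.

(C2) With $\kappa=d-\varepsilon$, they satisfy $\sum_{i=1}^ne^{-2\delta_i/\kappa}\ge n-1$.

**Theorem 2.** *Let $X_1,\dots,X_n$ be independent in any abelian group, with $n\ge2$. Under (C1) and (C2),*

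$$
\Delta_{d-1}(S)\le C\log(1/\varepsilon),
$$

*where $C$ depends only on $(d,K)$.*

**Remark 3.** Condition (5) implies (C1) and (C2) with $K=d\log2$, so Theorem 1 will be derived from Theorem 2. For two summands, (C1) can be dropped at the price of a factor close to one. This gives Shannon's inequality in its usual form.

**Corollary 1.** *For $d\ge1$ and $0<\eta\le1/2$ there is $L=L(d,\eta)$ such that, in every abelian group, independent $X$ and $Y$ with $\Delta_{d-1}(X+Y)>L$ satisfy*

$$
e^{2H(X)/d}+e^{2H(Y)/d}\le(1+\eta)\,e^{2H(X+Y)/d}. \tag{7}
$$

## 5. Groups with torsion

Adding a uniform variable on a finite subgroup to an independent copy of itself produces no entropy. The case $d=1$ shows that, up to bounded entropy, this is the only way to stay below the growth of the real line.

**Corollary 2.** *There is an absolute constant $C$ with the following property. If $0<\varepsilon\le1/2$ and $\bar\delta\le\frac{1-\varepsilon}{2}\log\frac n{n-1}$, then $G$ has a finite subgroup $F$ such that*

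$$
H(S\bmod F)\le C\log(1/\varepsilon),\qquad \big|H(S)-\log|F|\big|\le C\log(1/\varepsilon).
$$

**Corollary 3.** *Let $G=\mathbb Z/p\mathbb Z$ with $p$ prime.*

*(a) There is an absolute constant $C$ such that, for i.i.d. summands and every $k\ge1$,*

$$
H(S_{k+1})-H(S_k)\ge\frac12\big(1-2e^{-D_k/C}\big)\log\frac{k+1}{k},
$$

*where $D_k=\min\{H(S_k),\,\log p-H(S_k)\}$.*

*(b) Inequality (7) holds with $d=1$ whenever $L<H(X+Y)<\log p-L$, where $L=L(1,\eta)$.*

**Remark 4.** Corollary 2 is an entropy version of Kneser's theorem with the sharp constant. It covers cyclic groups of composite order and all finite fields. In a torsion-free group $\Delta_0(Y)=H(Y)$, so (6) also contains the limiting constants of Tao (2010), Liu (2026) and H. Wang (2026).

**Remark 5.** Corollary 3(a) extends Theorem 1.1 of Gavalakis, Goh and Kontoyiannis (2026) from $k=1$ to all $k$, with a relative error that is exponentially small in $D_k$. Those authors also suggest $(e^{H(X)}+e^{H(Y)}-1)/\sqrt2$ as a Cauchy–Davenport lower bound for $e^{H(X+Y)}$. In the range of part (b), the Cauchy–Schwarz inequality gives this bound up to the factor $\sqrt{1+\eta}$.

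## 6. Lattices

A random vector in $\mathbb Z^d$ may lie in a hyperplane, so some nondegeneracy is needed for the factor $d$. Let $\lambda(Y)$ be the infimum of $H(\ell(Y))$ over all nonzero linear forms $\ell:\mathbb Z^d\to\mathbb Z$. A coset progression of rank less than $d$ in $\mathbb Z^d$ is annihilated by such a form, and then (3) gives $\ell(Y)=\ell(W)$. Thus

$$
\Delta_{d-1}(Y)\ge\lambda(Y). \tag{8}
$$

**Corollary 4.** *Let $X_1,\dots,X_n$ be independent in $\mathbb Z^d$, and put $\lambda=\max_i\lambda(X_i)$. With $C$ as in Theorem 1,*

$$
H(S)\ge\frac1n\sum_{i=1}^nH(S^{(i)})+\frac d2\big(1-2e^{-\lambda/C}\big)\log\frac n{n-1}.
$$

*Moreover, (7) holds for independent $X,Y$ in $\mathbb Z^d$ whenever $\lambda(X)>L(d,\eta)$.*

**Remark 6.** Fradelizi, Gavalakis and Rapaport (2024) assume i.i.d. summands with bounds on the largest atom, the tails and the discrete variation of their law. Corollary 4 asks only that one summand have large entropy in every direction, and its relative error is uniform in $n$. Their error term has an explicit exponent, which our argument does not supply.

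## 7. Proofs

### 7.1. Basic facts and technical lemmas

For independent $Y_1,Y_2,Y_3$ we have

$$
H(Y_1+Y_2+Y_3)-H(Y_1+Y_2)\le H(Y_1+Y_3)-H(Y_1) \tag{9}
$$

[Kaimanovich and Vershik (1983)]. This is the data processing inequality for the mutual information with $Y_3$.

An integer-valued $J$ has the same entropy as its perturbation by an independent uniform variable on $(-1/2,1/2)$ has differential entropy. Since the normal law maximizes differential entropy for a given variance,

$$
H(J)\le\log\sigma+2\qquad\text{if } EJ^2\le\sigma^2\text{ and }\sigma\ge1. \tag{10}
$$

We quote two structure theorems. Part (a) is Theorem 1.8(ii) of Tao (2010), and part (b) is Corollary 1.18 of Tao and Vu (2008).

**Lemma 1.** *(a) For every $K$ there is $C_K$ such that, in any abelian group, $H(Y+Y')-H(Y)\le K$ implies $Y=U+W$, where $H(W)\le C_K$ and $U$ is uniform on a set*

$$
F+\Big\{g_0+\sum_{j=1}^rm_jg_j:\ 0\le m_j<N_j\Big\}
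$$

*with $F$ a finite subgroup and $r\le C_K$. Here $Y'$ is an independent copy of $Y$.*

*(b) For every $T\ge1$, a coset progression $P$ of rank $r$ is contained in a $T$-proper coset progression $Q$ of rank at most $r$ with $|Q|\le C_rT^r|P|$, where $C_r$ depends only on $r$.*

The remaining lemmas concern the perturbation of Section 2.3 and are proved in the Appendix. Part (a) of the first is a form of de Bruijn's identity; compare Guo, Shamai and Verdú (2005).

**Lemma 2.** *(a) The function $\mathcal E_Y$ is continuously differentiable, and $\mathcal E_Y'=f_Y/2$.*

*(b) If $X$ is independent of $Y$, then for every bounded interval $I$,*

$$
\Big|\int_I(f_{Y+X}-f_Y)\Big|\le2\{H(Y+X)-H(Y)\}.
$$

*(c) For $s\ge0$, we have $f_Y(x)\le e^sf_Y(x+s)$ and $d-f_Y(x+s)\le e^s\{d-f_Y(x)\}$.*

For $a\ge0$, define

$$
f_Y^{a}(x)=\max\big\{f_Y(x),\ \ f_Y(x-a)+(1-e^{-a})\,q_Y(x-a),\ \ f_Y(x-2a)\big\}. \tag{11}
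$$

**Lemma 3.** *Let $0<w_i\le1/(n-1)$ with $\sum_iw_i=1$, and define $a_i\ge0$ by $e^{-2a_i}=(n-1)w_i$. Then for all $x$,*

$$
f_S(x)\ge\sum_{i=1}^nw_i\,f_{S^{(i)}}^{a_i}(x).
$$

The first entry in (11) corresponds to data processing. The third corresponds to the variance drop argument of Artstein, Ball, Barthe and Naor (2004), Tulino and Verdú (2006) and Madiman and Barron (2007). The middle entry gives an extra gain at scales where the dimension is not an integer, and it is the source of the logarithmic bound in our theorems. It rests on the contraction of Hermite polynomials under conditioning, which Brown (1982) used for Fisher information.

The next lemma shows that a fall in dimension from $d$ to $0$ yields almost the full Euclidean gain.

**Lemma 4.** *For every $a_0>0$ there is $C_0=C_0(a_0)$ with the following property. Let $0\le a\le a_0$ and $0<\varepsilon\le1/2$. Suppose that*

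$$
\int_{-L_1}^0(d-f_Y)\le A_1,\qquad\int_0^{L_2}f_Y\le A_2,
$$

*where $A_1,A_2\ge0$ and $L_k\ge C_0\{A_k+\log(1/\varepsilon)\}$ for $k=1,2$. Then*

$$
\int_{\mathbb R}(f_Y^a-f_Y)\ge(2d-\varepsilon)a .
$$

A proper progression with $d$ long sides produces such a fall.

**Lemma 5.** *Let $T\ge1$ be an integer. Let $Q$ in (2) be $2T$-proper, with $r\ge d$ and $N_1\ge\dots\ge N_r$, and build the perturbation from $g_1,\dots,g_d$ and $N_1,\dots,N_d$. If $Y=U+W$ with $U\in Q$, then*

$$
\int_{-2\log N_d}^0(d-f_Y)\le2\{\log|Q|-H(Y)+H(W)\}+c_d,
$$

$$
\int_0^{2\log T}f_Y\le6H(W)+c_d,
$$

*where $c_d$ depends only on $d$.*

### 7.2. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** The letter $C$ denotes constants that depend only on $(d,K)$ and may vary between occurrences.

*Step 1: weights.* Put $\Omega=\sum_ie^{-2\delta_i/\kappa}$ and $w_i=e^{-2\delta_i/\kappa}/\Omega$. By (C2), $n-1\le\Omega\le n$, so these weights are admissible in Lemma 3. They give

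$$
a_i=\frac{\delta_i}{\kappa}+\frac12\log\frac{\Omega}{n-1}.
$$

Since $\kappa\ge1/2$, we have $\delta_i/\kappa\le a_i\le a_0:=2K+1$. The $a_i$ cannot all vanish, because the weights sum to one. Therefore

$$
\sum_iw_i\delta_i\le(d-\varepsilon)\sum_iw_ia_i,\qquad\sum_iw_ia_i>0. \tag{12}
$$

Let $C_0$ be the constant of Lemma 4 for this $a_0$.

*Step 2: a progression of bounded rank.* Let $X_1',\dots,X_n'$ be independent copies of the summands, with sum $S'$. Add them to $S$ one at a time. By (9), the $i$th addition raises the entropy by at most

$$
H(S^{(i)}+X_i')-H(S^{(i)})=\delta_i .
$$

Hence $H(S+S')-H(S)\le K$, and Lemma 1(a) applies to $S$. The set in that lemma has logarithmic size $H(U)\le H(S)+H(W)$.

Absorb $g_0$ into $W$, and enlarge the ranges $0\le m_j<N_j$ to $|m_j|\le N_j$. This multiplies the size by at most $3^r$. We obtain $C_1=C_1(K)$ and a coset progression $P$ of rank at most $C_1$ such that

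$$
S=U+W,\qquad U\in P,\qquad H(W)\le C_1,\qquad\log|P|\le H(S)+C_1 .
$$

Put $A_2=6C_1+c_d+2K$. Let $T$ be the least positive integer with

$$
2\log T\ge C_0\{A_2+\log(1/\varepsilon)\}.
$$

Since $\varepsilon\le1/2$, we have $\log T\le C\log(1/\varepsilon)$. Lemma 1(b) gives a $2T$-proper $Q\supseteq P$ of rank $r\le C_1$ with

$$
\log|Q|\le H(S)+C\log(1/\varepsilon). \tag{13}
$$

If $r<d$, the theorem follows. Suppose that $r\ge d$, and write $Q$ as in (2) with $N_1\ge\dots\ge N_r$.

*Step 3: the $d$th side is short.* Use the perturbation of Lemma 5, and write $f_i=f_{S^{(i)}}$. Apply Lemma 5 to $S$, and then Lemma 2(b) and (13). For every $i$ this gives

$$
\int_{-2\log N_d}^0(d-f_i)\le A_1,\qquad\int_0^{2\log T}f_i\le A_2,
$$

with $A_1=C\log(1/\varepsilon)$. We claim that

$$
2\log N_d<C_0\{A_1+\log(1/\varepsilon)\}. \tag{14}
$$

By Lemmas 2(b) and 3, for every bounded interval $I$,

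$$
2\sum_iw_i\delta_i\ge\int_I\Big(f_S-\sum_iw_if_i\Big)\ge\sum_iw_i\int_I(f_i^{a_i}-f_i).
$$

The last integrands are nonnegative, so we may let $I$ increase to $\mathbb R$. If (14) failed, Lemma 4 would apply to every $f_i$ and give

$$
\sum_iw_i\delta_i\ge(d-\varepsilon/2)\sum_iw_ia_i .
$$

This contradicts (12). Thus (14) holds, and $\log N_j\le C\log(1/\varepsilon)$ for all $j\ge d$.

*Step 4: removal of the short sides.* Let $u_1,\dots,u_r$ be the integer coordinates of $U$ in $Q$. Put

$$
U_0=U-\sum_{j\ge d}u_jg_j,\qquad W_0=W+\sum_{j\ge d}u_jg_j .
$$

Then $S=U_0+W_0$, and $U_0$ lies in a proper coset progression $Q_0\subseteq Q$ of rank $d-1$. Moreover,

$$
H(W_0)\le C_1+\sum_{j\ge d}\log(2N_j+1)\le C\log(1/\varepsilon).
$$

Together with (13), this verifies (3) with $L=C\log(1/\varepsilon)$. ∎

**Proof of Theorem 1.** Assume (5). Since $n\log\frac n{n-1}\le2\log2$, condition (C1) holds with $K=d\log2$. By Jensen's inequality,

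$$
\sum_ie^{-2\delta_i/\kappa}\ge ne^{-2\bar\delta/\kappa}\ge n-1,
$$

which is (C2). Theorem 2 now proves (a) for $Y=S$.

To treat $S^{(i)}$, take a representation (3) of $S$. Choose a value $v$ of $X_i$ with $H(W\mid X_i=v)\le H(W)$. Conditionally on $X_i=v$, the variable $S^{(i)}$ keeps its law and equals $U+(W-v)$. Hence

$$
\Delta_{d-1}(S^{(i)})\le\Delta_{d-1}(S)+\delta_i .
$$

Since $\delta_i\le d\log2\le d\log(1/\varepsilon)$, this completes (a).

For (b), write $\bar\delta=\frac{\kappa_*}{2}\log\frac n{n-1}$. We may assume that $0\le\kappa_*<d$. Condition (5) holds with $\varepsilon=(d-\kappa_*)/(2d)\le1/2$. Part (a) gives $\varepsilon\le e^{-\Delta_{d-1}(Y)/C}$, which is (6). ∎

### 7.3. Proofs of corollaries

**Proof of Corollary 1.** We must show that $e^{-2\delta_1/d}+e^{-2\delta_2/d}\le1+\eta$. This is immediate if one of the $\delta_i$ is at least $\frac d2\log(1/\eta)$.

Otherwise (C1) holds with $K=d\log(1/\eta)$. Take $\varepsilon=\eta$, and let $L$ be the bound in Theorem 2. Then (C2) must fail, so the numbers $y_i=e^{-2\delta_i/\kappa}$ satisfy $y_1+y_2<1$. By concavity,

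$$
y_1^{\kappa/d}+y_2^{\kappa/d}\le2^{1-\kappa/d}=2^{\eta/d}\le1+\eta .
$$

This is the required bound. ∎

**Proof of Corollary 2.** Apply Theorem 1(a) with $d=1$ and enlarge its constant. We obtain (3) for $S$, with $Q=F$ a finite subgroup and $L=C\log(1/\varepsilon)$. Since $S\equiv W$ modulo $F$, we have $H(S\bmod F)\le L$. Also $\log|F|-L\le H(S)\le\log|F|+H(W)$. ∎

**Proof of Corollary 3.** The only subgroups are $\{0\}$ and $G$, so

$$
\Delta_0(Y)=\min\{H(Y),\,\log p-H(Y)\}.
$$

Part (a) is (6) with $d=1$, $n=k+1$ and $Y=S_k$. Part (b) follows from Corollary 1. ∎

**Proof of Corollary 4.** By independence, $H(\ell(S))\ge H(\ell(X_i))$ for every $\ell$ and $i$. Hence (8) gives $\Delta_{d-1}(S)\ge\lambda$. Now apply (6) and Corollary 1. ∎

## Appendix: Proofs of Lemmas 2–5

For a random vector $Z$ we write $\|Z\|^2=E|Z|^2$.

**Proof of Lemma 2.** (a) Let $\gamma_t$ be the density of $B_t$, and put

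$$
p_t(y,z)=\sum_{m\in\mathcal L}P\{Y=y-\phi(m)\}\,\gamma_t(z+m).
$$

Given $Y\oplus B_t=y\oplus z$, the possible values of $(Y,B_t)$ are $(y-\phi(m),z+m)$. Their conditional probabilities are proportional to the terms of this sum. It follows that

$$
\mathcal E_Y(\log t)=H(Y)+\frac d2\log(2\pi et)+E\log p_t(Y,B_t). \tag{A.1}
$$

We first justify differentiation. Fix $y$ in the support of $Y$, and let $t$ range over a compact subset of $(0,\infty)$. Then $p_t(y,z)$ is bounded above and is at least $P(Y=y)\gamma_t(z)$. For $k=1,2$, split the sum according to whether $|z+m|\le2|z|$. This gives

$$
\sum_mP\{Y=y-\phi(m)\}\,|z+m|^k\gamma_t(z+m)\le(2|z|)^kp_t(y,z)+O(\gamma_t(z)).
$$

So $\log p_t$, its $t$-derivative and its first two $z$-derivatives grow at most polynomially in $z$. We may therefore differentiate (A.1) and integrate by parts against $\gamma_t$.

Let $\nabla^2$ denote the Laplacian in $z$. Both $p_t$ and $\gamma_t$ solve the heat equation, so

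$$
\frac{d}{dt}E\log p_t(Y,B_t)=E\Big[\partial_t\log p_t+\frac12\nabla^2\log p_t\Big]=E\frac{\nabla^2p_t}{p_t}-\frac12\|\nabla\log p_t\|^2 .
$$

At the point $(Y,B_t)$,

$$
\frac{\nabla^2p_t}{p_t}=\frac1tE\big[|\xi|^2-d\mid Y\oplus B_t\big],\qquad\nabla\log p_t=-\frac1{\sqrt t}E[\xi\mid Y\oplus B_t].
$$

The first expression has mean zero, and the second has squared norm $(d-f_Y)/t$. The $t$-derivative of (A.1) is thus $f_Y/(2t)$, and it is continuous by dominated convergence. This proves (a).

(b) Given $R$, the pairs $(Y,M)$ and $(Y+\phi(M),M)$ determine each other. Hence

$$
\mathcal E_Y=H(Y)+H(M\mid R)-H(Y+\phi(M)\mid R), \tag{A.2}
$$

where all terms are finite by (10). Adding the independent variable $X$ cannot decrease the last entropy. Therefore $\mathcal E_{Y+X}-\mathcal E_Y\le H(Y+X)-H(Y)$. On the other hand,

$$
\mathcal E_Y=H\big(M\mid(Y+X)\oplus B_t,\,X\big)\le\mathcal E_{Y+X}.
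$$

Apply these two bounds at the endpoints of $I$ and use (a).

(c) Let $t=e^x$ and $t'=e^{x+s}$. The $\sigma$-field $\mathcal H$ generated by $Y\oplus B_t$ and $B_{t'}-B_t$ makes $Y\oplus B_{t'}$ measurable. Also

$$
B_{t'}-E[B_{t'}\mid\mathcal H]=B_t-E[B_t\mid Y\oplus B_t].
$$

Comparing mean square errors gives $tf_Y(x)\le t'f_Y(x+s)$.

Next, $E[B_t/t\mid Y,B_{t'}]=B_{t'}/t'$. Hence

$$
\big\|E[B_{t'}/t'\mid Y\oplus B_{t'}]\big\|=\big\|E[B_t/t\mid Y\oplus B_{t'}]\big\|\le\big\|E[B_t/t\mid\mathcal H]\big\|=\big\|E[B_t/t\mid Y\oplus B_t]\big\|.
$$

After squaring, this reads $\{d-f_Y(x+s)\}/t'\le\{d-f_Y(x)\}/t$. ∎

**Proof of Lemma 3.** Let $t=e^x$ and $\xi=B_t/\sqrt t$. Choose any $\theta_1,\dots,\theta_n\in(0,1]$, and put

$$
t_i=\theta_it,\qquad\xi_i=B_{t_i}/\sqrt{t_i},\qquad\zeta_i=\xi_i-E[\xi_i\mid S^{(i)}\oplus B_{t_i}].
$$

Write $\Sigma_i,f_i,q_i$ for the quantities attached to $S^{(i)}$ at the point $\log t_i$. We have

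$$
S\oplus B_t=(S^{(i)}\oplus B_{t_i})+\big(X_i\oplus(B_t-B_{t_i})\big),
$$

and the second summand is independent of $(S^{(i)},B_{t_i})$. Thus $E[\zeta_i\mid S\oplus B_t]=0$.

Let $\mathcal G=\sigma(X_1,\dots,X_n,\xi)$, and define

$$
\zeta=\sum_iw_i\theta_i^{-1/2}E[\zeta_i\mid\mathcal G].
$$

Since $S\oplus B_t$ is $\mathcal G$-measurable, $E[\zeta\mid S\oplus B_t]=0$. Expanding $\|\xi-E[\xi\mid S\oplus B_t]-\zeta\|^2\ge0$ gives

$$
f_S(x)\ge2E\langle\xi,\zeta\rangle-\|\zeta\|^2. \tag{A.3}
$$

We have $E\zeta_i=0$ and $E\zeta_i\xi_i^\top=E\zeta_i\zeta_i^\top=\Sigma_i$. So there is an orthogonal decomposition

$$
\zeta_i=\Sigma_i\xi_i+\psi_i+\chi_i,\qquad\psi_i=E[\zeta_i\mid\xi_i]-\Sigma_i\xi_i,\qquad\chi_i=\zeta_i-E[\zeta_i\mid\xi_i].
$$

Here $\psi_i$ is a function of $\xi_i$ whose Hermite expansion contains only degrees two and higher. The term $\chi_i$ has conditional mean zero given the whole Brownian path. Furthermore,

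$$
\|\psi_i\|^2+\|\chi_i\|^2=\operatorname{tr}\Sigma_i-\operatorname{tr}\Sigma_i^2=q_i .
$$

The standard normal vectors $\xi_i$ and $\xi$ have cross-covariance $\sqrt{\theta_i}\,I$. Conditioning on $\xi$ therefore multiplies a Hermite component of degree $k$ by $\theta_i^{k/2}$. It follows that

$$
\zeta=\bar\Sigma\xi+\bar\psi+\bar\chi,\qquad\bar\Sigma=\sum_iw_i\Sigma_i,
$$

where $\bar\psi$ and $\bar\chi$ collect the contributions of the $\psi_i$ and the $\chi_i$. The three terms are orthogonal, and $E\langle\xi,\zeta\rangle=\operatorname{tr}\bar\Sigma$. By convexity,

$$
\operatorname{tr}\bar\Sigma^2\le\sum_iw_i\operatorname{tr}\Sigma_i^2,\qquad\|\bar\psi\|^2\le\sum_iw_i\theta_i\|\psi_i\|^2. \tag{A.4}
$$

Given $\xi$, the vector $E[\chi_i\mid\mathcal G]$ is a centred function of $(X_j)_{j\ne i}$. Take its Hoeffding decomposition into orthogonal terms indexed by the nonempty subsets of $\{1,\dots,n\}\setminus\{i\}$. Each nonempty subset occurs for at most $n-1$ values of $i$. Applying the Cauchy–Schwarz inequality to each subset, we obtain

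$$
\|\bar\chi\|^2\le(n-1)\sum_iw_i^2\theta_i^{-1}\|\chi_i\|^2=\sum_iw_ie^{-2a_i}\theta_i^{-1}\|\chi_i\|^2. \tag{A.5}
$$

Since $2\operatorname{tr}\Sigma_i-\operatorname{tr}\Sigma_i^2=f_i+q_i$, inequalities (A.3)–(A.5) yield

$$
f_S(x)\ge\sum_iw_i\Big[f_i+\big(1-\max\{\theta_i,\,e^{-2a_i}/\theta_i\}\big)q_i\Big].
$$

The choices $\theta_i=1$, $e^{-a_i}$ and $e^{-2a_i}$ turn the $i$th bracket into the three entries of (11). Choose the best one separately for each $i$. ∎

**Proof of Lemma 4.** The case $a=0$ is trivial, so let $a>0$ and $b=1-e^{-a}$. Fix $x_0\in[0,a)$ and put $x_k=x_0+ka$ for $k\in\mathbb Z$. Write $f_k,q_k,f_k^a$ for the values of $f_Y,q_Y,f_Y^a$ at $x_k$, and put $v_k=d-f_k$. We shall prove that

$$
\sum_k(f_k^a-f_k)\ge2d-\varepsilon. \tag{A.6}
$$

Integration over $x_0$ then gives the lemma.

Take integers $j_1<j_2\le j_3<j_4$. Bound $f_k^a$ from below by the middle entry of (11) when $j_1<k\le j_2+1$ or $j_3+1<k\le j_4$. Use the third entry when $j_2+1<k\le j_3+1$, and the first entry otherwise. The sums telescope, and we obtain

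$$
\sum_k(f_k^a-f_k)\ge2d-\Big[v_{j_1}+v_{j_2}-b\sum_{j_1<k<j_2}q_k\Big]-\Big[f_{j_3}+f_{j_4}-b\sum_{j_3<k<j_4}q_k\Big]. \tag{A.7}
$$

It suffices to make each bracket at most $\varepsilon/2$, with $x_{j_2}\le0\le x_{j_3}$.

At least $L_1/a-2$ indices satisfy $x_k\in[-L_1+a,0]$. By Lemma 2(c),

$$
av_k\le e^{a_0}\int_{x_k-a}^{x_k}(d-f_Y).
$$

Hence at most $2e^{a_0}A_1/a$ of these indices have $v_k>1/2$. We can therefore select $2m$ of them with $v_k\le1/2$, where

$$
m-1\ge\frac{L_1-2e^{a_0}A_1-5a_0}{2a}.
$$

There is $c=c(a_0)>0$ such that $\log(1+b/2)\ge ca$. So a sufficiently large $C_0$ ensures that $m\ge1$ and $(1+b/2)^{m-1}\ge2/\varepsilon$.

Arrange the selected indices into $m$ nested pairs, starting with the middle two. Let $y_l\le1$ be the sum of $v_k$ over the $l$th pair. By (4), $q_k\ge v_k/2$ at every selected index. If the first bracket in (A.7) exceeded $\varepsilon/2$ for every pair, we would have

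$$
y_l>\frac\varepsilon2+\frac b2\sum_{l'<l}y_{l'},\qquad l=1,\dots,m.
$$

Induction would then give $y_m>(\varepsilon/2)(1+b/2)^{m-1}\ge1$, which is impossible. So some pair makes the first bracket at most $\varepsilon/2$.

For the second bracket, use the indices with $x_k\in[0,L_2-a]$. Lemma 2(c) now gives $af_k\le e^{a_0}\int_{x_k}^{x_k+a}f_Y$. The same argument applies with $(f_k,L_2,A_2)$ in place of $(v_k,L_1,A_1)$. This proves (A.6). ∎

**Proof of Lemma 5.** In this proof $c$ denotes constants depending only on $d$. Put $\Lambda=\sum_{j\le d}\log N_j$. By properness there is a unique decomposition $U=U'+\phi(V)$ with

$$
V\in\mathcal L\cap[-1,1]^d,\qquad U'\in F+\Big\{\sum_{j>d}m_jg_j:\ |m_j|\le N_j\Big\}.
$$

Counting the possible values of $U'$ gives

$$
H(U')\le\log|Q|-\Lambda. \tag{A.8}
$$

We estimate $\mathcal E_Y$ at three scales.

*The scale $t=1$.* The remainder $R$ lies in a cell of volume $e^{-\Lambda}$. With $h$ denoting differential entropy,

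$$
H(M\mid R)=h(B_1)-h(R)\ge\Lambda .
$$

The integer $N_j(V_j+M_j)$ has root mean square at most $3N_j$. By (10),

$$
H(Y+\phi(M)\mid R)\le H(W)+H(U')+H(V+M)\le H(W)+H(U')+\Lambda+c .
$$

Substituting into (A.2), we obtain

$$
\mathcal E_Y(0)\ge H(Y)-H(U')-H(W)-c. \tag{A.9}
$$

*The scale $t=N_d^{-2}$.* For $j\le d$, the integer $N_jM_j$ has root mean square at most $2N_j/N_d$. Hence

$$
\mathcal E_Y(-2\log N_d)\le H(M)\le\Lambda-d\log N_d+c. \tag{A.10}
$$

By Lemma 2(a) and (A.8)–(A.10),

$$
\int_{-2\log N_d}^0f_Y\ge2d\log N_d-2\{\log|Q|-H(Y)+H(W)\}-c .
$$

This is the first assertion.

*The scale $t=T^2$.* Define $\Gamma\in\mathbb Z^d$ by $\Gamma_j=\lfloor M_j/T\rfloor$. Each $\Gamma_j$ has root mean square at most $3$, so $H(\Gamma)\le c$. The vector $T\Gamma$ belongs to $\mathcal L$, and

$$
U+\phi(M)-\phi(T\Gamma)=U'+\phi(V+M-T\Gamma),\qquad V+M-T\Gamma\in[-1,T+1]^d .
$$

Since $Q$ is $2T$-proper, the pair $(U+\phi(M),\Gamma)$ determines both $U'$ and $V+M$. Consequently,

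$$
\begin{aligned}
\mathcal E_Y(2\log T)&\le H(W)+H(\Gamma)+H(M\mid U+\phi(M),\Gamma)\\
&\le H(W)+c+H(V\mid U').
\end{aligned}
$$

Finally,

$$
H(V\mid U')=H(U)-H(U')\le H(Y)+H(W)-H(U').
$$

Together with (A.9), this gives $\mathcal E_Y(2\log T)-\mathcal E_Y(0)\le3H(W)+c$. The second assertion follows from Lemma 2(a). ∎
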